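\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Weak approximation by a dimension count]
{Weak approximation over function fields by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
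Hassett and Tschinkel proved weak approximation at places of good
reduction for rationally connected varieties over the function field of
a complex curve. We deduce their theorem from the existence of one
rational point by a single dimension count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

Suppose we are given points of a variety $X$ over finitely many
completions of its ground field $F$. Is there one $F$-rational point
close to all of them? If there always is, $X$ is said to satisfy weak
approximation. Over number fields this fails already for some cubic
surfaces. Here $F=k(B)$ is the function field of a smooth projective
connected curve $B$ over an algebraically closed field $k$ of
characteristic zero. The starting point is then the theorem of Graber,
Harris and Starr:

\begin{theo}[\cite{GHS}, Theorem 1.2; see \cite{dJS} for $k\neq\bC$]
\label{theo:ghs}
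A smooth proper rationally connected variety over $F$ has a rational
point.
\end{theo}

We give a short proof of the following result.

\begin{theo}[Hassett--Tschinkel \cite{HT}]
\label{theo:main}
Weak approximation holds at the places of good reduction of every smooth
proper rationally connected variety over $F$.
\end{theo}

Geometrically, the problem is to find a section of a model $\cX\ra B$
with prescribed $N$-jets in finitely many smooth fibers. Given one
section, the case $N=0$ is due to Koll\'ar, Miyaoka and Mori
\cite[2.13]{KMM}. There are several approaches to the general case:
\begin{itemize}
\item Hassett and Tschinkel argue by induction on $N$. They blow up
$\cX$ repeatedly, attach chains of rational curves to a section, compute
the normal bundles along these chains, and add many auxiliary rational
curves to kill the obstructions to smoothing. See also \cite{Ha}.
\item Roth and Starr \cite[Corollary 1.10]{RS} use a local-global
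principle for deformations of comb-like curves. It rests on their stack
of pseudo-ideal sheaves, and again on auxiliary curves.
\item Du, Guo and Xie \cite{DGX} and Wu \cite{Wu} obtain stronger,
holomorphic, approximation theorems by solving a nonlinear
$\bar\partial$-equation. Wu's theorem includes places of bad reduction.
\end{itemize}
Proofs of weak approximation at all places by Liu and by Starr and Tian
are reported in \cite{Wu} and \cite{XX}. We have not seen those two
manuscripts.

\medskip

Our argument does not try to kill the obstructions. Take any section $s$
and put $h=h^1(B,s^*T_{\cX/B})$. In each of the given fibers we attach
to $s$ one rational curve, with multiplicity $n$. The resulting curve
has $n$ smoothing parameters per fiber, while its obstruction space has
dimension $h$ for every $n$. As a result, the obstructions cost at most
$h$ orders of approximation, and it suffices to take $n=N+1+h$. There is
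no induction on $N$, no iterated blowup of $\cX$, no normal bundle
computation and no auxiliary curve. The case $N=0$ is proved along with
the others.

The closest earlier work is \cite{RS}. It allows non-reduced combs, and
it uses a rational curve joining two formal sections, an idea credited
there to Hassett \cite[Proposition 1.9]{RS}. Xu and Xu \cite{XX} also
deform maps from a non-reduced fiber, in a blowup of
$\bP^1\times\bA^1$, after arranging that the obstructions vanish.
Counting smoothing parameters against obstructions is the method by
which \cite{KMM} smooths combs; see \cite[II.7.9]{Ko}. There one cannot
control which teeth are smoothed. Our observation is that this no longer
matters once the teeth are made to coincide.

\section{Weak approximation and models}
\label{sect:models}

\subsection{Definitions}

Varieties are geometrically integral. For a closed point $b\in B$, let
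$\hO_b$ be the completed local ring and $F_b$ its fraction field. Let
$X$ be a smooth proper variety over $F$.

\begin{defi}
The place $b$ is \emph{of good reduction} if $X\otimes_FF_b$ is the
generic fiber of a smooth proper $\hO_b$-scheme. \emph{Weak
approximation holds at the places of good reduction} if $X(F)$ is dense
in $\prod_iX(F_{b_i})$ for all distinct places $b_1,\ldots,b_r$ of good
reduction.
\end{defi}

\subsection{Models at places of good reduction}

The smooth local models need not patch to a scheme over $B$, so we
follow \cite{HT} in allowing algebraic spaces. A reader who starts with
a regular projective model, smooth over the $b_i$, can skip the next
proposition and work with schemes throughout.

\begin{prop}
\label{prop:model}
Let $b_1,\ldots,b_r$ be places of good reduction. There is a regular
algebraic space $\cX$, proper and flat over $B$ with generic fiber $X$,
which is smooth over the $b_i$ and is a scheme \'etale locally on $B$.
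\end{prop}

\begin{proof}
Nagata's compactification theorem and resolution of singularities give a
regular proper flat model $\cX'$. We alter it over one point $b=b_i$ at
a time. The smooth proper $\hO_b$-scheme, together with the
identification of its generic fiber with $X\otimes_FF_b$, is defined
over a finitely generated $\cO_{B,b}$-subalgebra $R\subset\hO_b$. By
Greenberg's theorem \cite{Gr}, an $\cO_{B,b}$-scheme of finite type with
a point over $\hO_b$ has a point over the henselization of $\cO_{B,b}$.
Applying this to $\operatorname{Spec}R$, we obtain a connected \'etale
neighborhood $(B',b')\ra(B,b)$ and a smooth proper $B'$-scheme $\cY$
with generic fiber $X\otimes_Fk(B')$.

Shrink $B'$ so that $b'$ is the only point over $b$ and $\cY$ is
isomorphic to the pullback of $\cX'$ over $B'\setminus b'$. This
isomorphism gives a descent datum for the \'etale cover
$\{B\setminus b,\,B'\}$, because $B'\times_BB'$ is covered by two open
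sets, the diagonal and the preimage of $B\setminus b$. \'Etale descent
is effective for algebraic spaces, and the required properties are
\'etale local on $B$.
\end{proof}

For such a model $\pi:\cX\ra B$, points of $X(F)$ are the same as
sections of $\pi$. Every section $s$ lies in the smooth locus of $\pi$,
since $\cX$ is smooth over $k$ and $d\pi\circ ds=\mathrm{id}$. Points of
$X(F_{b_i})$ are the same as \emph{formal sections}
$\hat s_i\in\cX(\hO_{b_i})$. The \emph{$N$-jet} of $\hat s_i$ is its
restriction to the divisor $(N+1)b_i$. As $N$ varies, the sets of formal
sections with the same $N$-jet as $\hat s_i$ form a basis of
neighborhoods of $\hat s_i$.

\section{Rational connectedness}
\label{sect:rc}

\subsection{Terminology and standard facts}
\label{sect:facts}

A smooth proper variety is \emph{rationally connected} if, over an
uncountable algebraically closed extension of the ground field, two
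general points lie on a rational curve. A morphism $g:\bP^1\ra Y$ to a
smooth space is \emph{very free} if $g^*T_Y$ is ample, that is, if
$$H^1(\bP^1,g^*T_Y(-2))=0.$$
We need two facts.
\begin{itemize}
\item[(1)] If a smooth proper $k[[t]]$-scheme has rationally connected
generic fiber, then its closed fiber is rationally connected
\cite[IV.3.5.2, IV.3.10.3]{Ko}.
\item[(2)] For any two points $y_0,y_\infty$ of a smooth proper
rationally connected $k$-variety, there is a very free $g$ with
$g(0)=y_0$ and $g(\infty)=y_\infty$ \cite[IV.3.9]{Ko}.
\end{itemize}
If $y_0=y_\infty$ in (2), take a very free curve through this point and
precompose with a suitable double cover of $\bP^1$ identifying $0$ and
$\infty$.

\subsection{Producing sections with prescribed jets}

Theorem~\ref{theo:main} will follow from the next statement (compare
\cite[Corollary 1.10]{RS}), whose proof works in any characteristic.

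\begin{theo}
\label{theo:jets}
Let $\cX$ be an algebraic space and $\pi:\cX\ra B$ a smooth separated
morphism of finite type, with a section $s$. Let
$\hat s_1,\ldots,\hat s_r$ be formal sections at distinct points
$b_1,\ldots,b_r$. Suppose there are very free curves
$$g_i:\bP^1\ra\cX_{b_i},\qquad g_i(0)=s(b_i),\quad
g_i(\infty)=\hat s_i(b_i).$$
Then for every $N\ge0$ there is a section of $\pi$ with the same $N$-jet
as $\hat s_i$ at each $b_i$.
\end{theo}

Here is the idea. Let $t$ be a uniformizer at $b_i$. We extend $g_i$ to
a family of rational curves joining $s(t)$ to $\hat s_i(t)$, defined
modulo $t^n$. We then deform $s$ by sliding it along these curves to the
point with coordinate $a(t)/t^n$, where $a$ is a polynomial near zero.
The obstructions impose at most $h=h^1(B,s^*T_{\cX/B})$ conditions on
$a$, so they cannot force $t^{h+1}$ to divide it. Thus $a(t)/t^n$ has a
pole of order at least $n-h$, and the new section agrees with $\hat s_i$
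to that order.

\begin{exam}
Let $s$ be the negative section of the Hirzebruch surface
$\mathbb F_e$, $e\geq1$, so that $h=e-1$. Every other section is
linearly equivalent to $s$ plus at least $e$ fibers. Hence $s$, with a
fiber of multiplicity $n$ attached, cannot deform to a curve containing
a new section unless $n\ge h+1$. For $N=0$ our choice $n=N+1+h$ is
therefore the least possible.
\end{exam}

\section{Deformation theory}
\label{sect:def}

\subsection{Combs with thick teeth}
\label{sect:combs}

Fix distinct points $b_1,\ldots,b_r\in B$ and an integer $n\ge1$. Put
$D_i=nb_i$ and $D=\sum_iD_i$, regarded as subschemes of $B$. Choose a
uniformizer $t_i\in F$ at $b_i$ and an open neighborhood $U_i$ of $b_i$,
containing no other $b_j$, on which $t_i$ is regular and vanishes only
at $b_i$. On $\bP^1$ we use coordinates $(u:v)$, with $0=(0:1)$ and
$\infty=(1:0)$.

Let $A\simeq\bA^{nr}$ be the space of tuples $a=(a_1,\ldots,a_r)$, where
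$a_i$ is a polynomial in $t_i$ of degree less than $n$. Consider the
hypersurfaces
\begin{equation}
\label{eq:comb}
\{\,t_i^n\,u=a_i(t_i)\,v\,\}\subset U_i\times\bP^1\times A.
\end{equation}
Away from $b_i$, the $i$th one projects isomorphically onto
$(U_i\setminus b_i)\times A$. So they glue with $(B\setminus D)\times A$
to a scheme
$$C\lra B\times A.$$
It contains the closed subscheme $Z=D\times\{\infty\}\times A$, cut out
by $v=0$. We write $C_a$ and $Z_a$ for the fibers over $a\in A$.

\begin{lemm}
\label{lemm:comb}
The morphism $C\ra A$ is flat and projective. Moreover:
\begin{itemize}
\item[(1)] $C_0$ is the scheme-theoretic union of a \emph{handle} $B$
and \emph{thick teeth} $D_i\times\bP^1$, which meet the handle along
$D_i\times\{0\}$.
\item[(2)] If each $a_i$ vanishes to order $m_i<n$ at $b_i$, then
$C_a\ra B$ has a section $\sigma$ mapping each divisor $(n-m_i)b_i$ into
$Z_a$.
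\end{itemize}
\end{lemm}

\begin{proof}
The scheme $C$ is the blowup of $B\times A$ along the disjoint complete
intersections $\{t_i^n=a_i(t_i)=0\}$, so it is projective over $A$. It
is flat because the equation \eqref{eq:comb} is nonzero on each fiber
$U_i\times\bP^1\times\{a\}$. For $a=0$ the equation is $t_i^nu=0$, which
gives (1). For (2), write $a_i=t_i^{m_i}c_i$ with $c_i(0)\neq0$ and
define $\sigma$ over $U_i$ by $(u:v)=(c_i:t_i^{\,n-m_i})$.
\end{proof}

\subsection{Mori's estimate}
\label{sect:mori}

Let $\pi:\cX\ra B$ be smooth, separated and of finite type, and write
$T=T_{\cX/B}$. In this subsection $A$ is any $k$-scheme of finite type
with a closed point $0$, and $C$ is any scheme over $B\times A$ which is
flat and projective over $A$. Let $Z\subset C$ be a closed subscheme
flat over $A$, and $z:Z\ra\cX$ a $B$-morphism. For an $A$-scheme $S$ put
$$H(S)=\{\,B\text{-morphisms }C_S\ra\cX
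\text{ which agree with $z$ on }Z_S\,\}.$$
By the representability of Hilbert and Hom functors \cite[\S6]{Ar}, $H$
is an algebraic space locally of finite type over $A$. It is a scheme if
$\cX$ is quasi-projective.

The following estimate is standard \cite[\S1]{Mo}, \cite[I.2,
II.1.7]{Ko}. We include the usual proof, since we need it for morphisms
over $B$ from non-reduced curves.

\begin{lemm}
\label{lemm:mori}
Let $\varphi:C_0\ra\cX$ be a $k$-point of $H$ over $0$, and let
$\cE=\varphi^*T\otimes\cI_{Z_0}$.
\begin{itemize}
\item[(1)] If $H^1(C_0,\cE)=0$, then $H\ra A$ is smooth at $\varphi$.
\item[(2)] The closure of the image of $H\ra A$ has dimension at least
$\dim_0A-h^1(C_0,\cE)$.
\end{itemize}
\end{lemm}

\begin{proof}
Put $\Lambda=\hO_{A,0}$. Let $R'\ra R$ be a surjection of local Artin
$\Lambda$-algebras with residue field $k$, whose kernel $K$ is killed by
the maximal ideal. A deformation $\psi\in H(R)$ of $\varphi$, together
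with $z$, defines a morphism on $C_R\cup Z_{R'}$. By flatness, the ideal
of this subscheme of $C_{R'}$ is $\cI_{Z_0}\otimes_kK$. Since $\pi$ is
smooth, extensions to $C_{R'}$ exist locally and form a torsor under
$\cE\otimes_kK$. Its class in $H^1(\cE)\otimes_kK$ is the obstruction to
lifting $\psi$ to $H(R')$. This proves (1), and shows that the fiber
$H_0$ has tangent space $H^0(\cE)$ at $\varphi$.

Put $e=h^0(\cE)$ and $q=h^1(\cE)$. We can write $\hO_{H,\varphi}=P/J$,
where $P=\Lambda[[y_1,\ldots,y_e]]$ has maximal ideal $\mfm$ and
$J\subset\mfm_\Lambda P+\mfm^2$. By the Artin--Rees lemma,
$J\cap\mfm^l\subset\mfm J$ for large $l$. Take
$$R'=P/(\mfm J+\mfm^l),\qquad R=P/(J+\mfm^l),\qquad K=J/\mfm J.$$
Let $f_1,\ldots,f_q\in J$ represent the coordinates, in a basis of
$H^1(\cE)$, of the obstruction to lifting the tautological point of
$H(R)$. This point then lifts to $R''=R'/(f_1,\ldots,f_q)$, which gives
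a $\Lambda$-homomorphism $\theta:P\ra R''$ killing $J$. The difference
between $\theta$ and the projection $P\ra R''$ is a $\Lambda$-derivation
into a module killed by $\mfm$, so it vanishes on
$\mfm_\Lambda P+\mfm^2\supset J$. Hence the projection also kills $J$,
and $J=(f_1,\ldots,f_q)$ by Nakayama's lemma. Therefore
$$\dim_\varphi H\ \ge\ \dim_0A+e-q.$$
Since $\dim_\varphi H_0\le e$, assertion (2) follows.
\end{proof}

\section{Proof of the main theorem}
\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{theo:jets}]
Put
$$T=T_{\cX/B},\qquad h=h^1(B,s^*T),\qquad n=N+1+h,$$
and let $D$, $A$, $C$ and $Z$ be as in Section~\ref{sect:combs}.

We first map the comb $C_0$ to $\cX$. Apply Lemma~\ref{lemm:mori}(1) to
the family $D_i\times\bP^1\ra D_i$, with the values $s|_{D_i}$ and
$\hat s_i|_{D_i}$ prescribed along $0$ and $\infty$. Since
$H^1(\bP^1,g_i^*T(-2))=0$ and $D_i$ is Artinian, $g_i$ extends to a
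$B$-morphism
$$G_i:D_i\times\bP^1\ra\cX,\qquad
G_i|_{D_i\times\{0\}}=s|_{D_i},\quad
G_i|_{D_i\times\{\infty\}}=\hat s_i|_{D_i}.$$
By Lemma~\ref{lemm:comb}(1), $s$ and the $G_i$ glue to a $B$-morphism
$\varphi:C_0\ra\cX$. Let $z:Z\ra\cX$ be given by $\hat s_i|_{D_i}$ on
$D_i\times\{\infty\}\times A$, and let $H\ra A$ be the space attached to
$(C,Z,z)$ in Section~\ref{sect:mori}. Then $\varphi$ is a point of $H$
over $0$.

Next we compute the obstruction space. The Cartier divisor $Z_0$ misses
the handle, and the ideal of the handle in $C_0$ is the ideal of
$D\times\{0\}$ in $D\times\bP^1$. So restricting the vector bundle
$\cE=\varphi^*T\otimes\cI_{Z_0}$ to the handle gives an exact sequence
$$0\lra\bigoplus_iG_i^*T(-2)\lra\cE\lra s^*T\lra0.$$
The powers of $t_i$ filter $G_i^*T(-2)$ with quotients $g_i^*T(-2)$, so
the first term has no $H^1$. Hence $h^1(C_0,\cE)=h$.

Finally we count dimensions. The set
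$$L=\{\,a\in A:\ t_i^{h+1}\text{ divides }a_i\text{ for some }i\,\}$$
is a union of $r$ linear subspaces of codimension $h+1$. By
Lemma~\ref{lemm:mori}(2), it does not contain the image of $H$. So there
are a point $a\in A(k)\setminus L$ and a $B$-morphism $\psi:C_a\ra\cX$
which agrees with $z$ on $Z_a$. Each $a_i$ vanishes to order $m_i\le h$
at $b_i$, so $n-m_i\ge N+1$. Let $\sigma:B\ra C_a$ be the section of
Lemma~\ref{lemm:comb}(2). Then $\psi\circ\sigma$ is a section of $\pi$
which agrees with $\hat s_i$ on $(N+1)b_i$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $b_1,\ldots,b_r$ be distinct places of good reduction, and let
$\hat s_i\in X(F_{b_i})$. Take a model $\pi:\cX\ra B$ as in
Proposition~\ref{prop:model}. By Theorem~\ref{theo:ghs} it has a section
$s$. The smooth locus of $\pi$ contains $s(B)$ and the fibers
$\cX_{b_i}$. The two facts of Section~\ref{sect:facts} give very free
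curves in $\cX_{b_i}$ from $s(b_i)$ to $\hat s_i(b_i)$.
Theorem~\ref{theo:jets}, applied to the smooth locus, now gives for each
$N$ a point of $X(F)$ with the same $N$-jets as the $\hat s_i$.
\end{proof}

\end{document}
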